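\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{theorintro}{Theorem}
\newtheorem{corintro}[theorintro]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theor]{Remark}

\DeclareMathOperator{\cc}{\mathcal{C}}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\mg}[2]{\mathcal{C}^{[#1]}(#2)}
\newcommand{\eps}{\varepsilon}

\title{Simplicial maps between multicurve graphs of any deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The deficiency of the $k$-multicurve graph of a surface $S$ is $\xi(S)-k$. Erlandsson and Fanoni proved that a simplicial embedding between multicurve graphs comes from an embedding of surfaces if the deficiency is at least four and does not increase. We remove the lower bound on the deficiency, and we only ask for local injectivity. We then determine for which positive deficiencies injectivity can be replaced by the sole assumption that the image is infinite. In deficiency at least three we show that every edge-preserving map, to any multicurve graph, has one of four explicit forms.
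\end{abstract}
\maketitle

\section{Introduction}
Maps between graphs built from the curves on a surface tend to come from maps of surfaces. The model result, due to Ivanov \cite{ivanov}, Korkmaz \cite{korkmaz} and Luo \cite{luo}, is that with few exceptions the automorphisms of the curve graph $\cc(S)$ are induced by homeomorphisms. Margalit \cite{margalit} proved the analogue for the pants graph. Later work weakened the assumptions on the map. Shackleton \cite{shackleton} treated locally injective maps between curve graphs when the complexity does not increase, and Aramayona \cite{aramayona} treated locally injective maps between arbitrary pants graphs. For curve graphs, Hern\'andez Hern\'andez \cite{hh1,hh2} and Irmak \cite{irmak1,irmak2} showed that it is enough for the map to be {\it edge-preserving}, that is, to send adjacent vertices to (distinct) adjacent vertices.

Erlandsson and Fanoni \cite{ef} placed the two graphs at the ends of one family. For $k$ between $1$ and the complexity $\xi(S)$, the {\it $k$-multicurve graph} $\mg{k}{S}$ has the $k$-multicurves as vertices. It is the curve graph for $k=1$ and the pants graph for $k=\xi(S)$. Its large scale geometry is studied in \cite{kks}, and an analogue for arcs in \cite{pw}. We call $r=\xi(S)-k$ the {\it deficiency} of $\mg{k}{S}$. Throughout the paper we consider maps
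$$\varphi:\mg{k_1}{S_1}\rightarrow\mg{k_2}{S_2},\qquad\mbox{and we set } r_i=\xi(S_i)-k_i .$$

We say that $\varphi$ is {\it geometric} if $r_2=r_1$, $k_2\geq k_1$ and there are a $(k_2-k_1)$-multicurve $\nu$ on $S_2$, a component $\Sigma$ of $S_2\setminus\nu$ and an isomorphism $\psi:\cc(S_1)\rightarrow\cc(\Sigma)$ such that
$$\varphi(\mu)=\psi(\mu)\cup\nu\qquad\mbox{for every }\mu .$$
Suppose that $\xi(S_1)\geq2$ and that $S_1$ is not one of the four {\it exceptional} surfaces $S_{0,5}$, $S_{1,2}$, $S_{0,6}$, $S_{2,0}$. Then any such $\psi$ is induced by a homeomorphism (see \cite[Theorem 1]{shackleton}). So a geometric map is induced by $\nu$ and a $\pi_1$-injective embedding $S_1\rightarrow S_2$, which is a homeomorphism if $k_2=k_1$.

The main theorem of \cite{ef} says that a simplicial embedding is geometric provided that $r_1\geq4$, $k_2\geq k_1$ and $r_2\leq r_1$. Examples in the same paper show that the last condition is needed. The first one leaves out, for every surface, the three graphs closest to the pants graph. We show that the first two conditions can be dropped.

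\begin{theorintro}\label{main}
Suppose that $\xi(S_1)\geq2$ and $r_2\leq r_1$. Then every locally injective edge-preserving map $\varphi:\mg{k_1}{S_1}\rightarrow\mg{k_2}{S_2}$ is geometric. In particular, if $S_1$ is not exceptional, there are a $\pi_1$-injective embedding $f:S_1\rightarrow S_2$ and a $(k_2-k_1)$-multicurve $\nu$ such that $\varphi(\mu)=f(\mu)\cup\nu$ for every $\mu$.
\end{theorintro}

The case $r_1=0$ is Aramayona's theorem, which we quote. The exceptional surfaces have to be excluded from the last sentence: the isomorphisms $\cc(S_{0,5})\simeq\cc(S_{1,2})$ and $\cc(S_{0,6})\simeq\cc(S_{2,0})$ of \cite{luo} induce isomorphisms of the multicurve graphs of positive deficiency.

The results for curve graphs suggest removing injectivity altogether. This is not quite possible, because a multicurve graph of positive deficiency has finite chromatic number, and so can be mapped to a large clique. For most $k_1$, maps with finite image are the only obstruction.

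\begin{theorintro}\label{dichotomy}
Suppose that $r_1\geq3$, or that $r_1=2$ and $k_1\geq3$. If $r_2\leq r_1$ and $\varphi:\mg{k_1}{S_1}\rightarrow\mg{k_2}{S_2}$ is edge-preserving, then either
\begin{itemize}
\item $\varphi$ is geometric, or
\item $k_2>r_1$ and all the multicurves $\varphi(\mu)$ are contained in one multicurve of $S_2$.
\end{itemize}
For all other $S_1$ and $k_1<\xi(S_1)$, there is an edge-preserving map with $r_2=r_1$ which has infinite image and is not geometric.
\end{theorintro}

So, throughout the range of \cite{ef} and beyond it, an edge-preserving map with infinite image is geometric. For self-maps we obtain the following.

\begin{corintro}\label{selfmaps}
Suppose that $k\leq\xi(S)-3$, or that $3\leq k=\xi(S)-2$. Every edge-preserving self-map of $\mg{k}{S}$ is induced by a homeomorphism or has as image a clique with $k+1$ vertices. The second case does not occur if $k$ is odd or if $k\leq\xi(S)/2$.
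\end{corintro}

In deficiency at least three we can also dispense with every assumption on the target. Below, $\Lk(\nu)$ is the graph of curves in the complement of $\nu$, with edges given by disjointness. A {\it colouring} of a graph gives different values to adjacent vertices.

\begin{theorintro}\label{forms}
Suppose that $r_1\geq3$, and let $S_2$ and $k_2$ be arbitrary. Every edge-preserving map $\varphi:\mg{k_1}{S_1}\rightarrow\mg{k_2}{S_2}$ has one of the following forms.
\begin{enumerate}[\rm(I)]
\item $\varphi(\mu)=\nu\cup\psi(\mu)$, where $\nu$ is a $(k_2-k_1)$-multicurve and $\psi:\cc(S_1)\rightarrow\Lk(\nu)$ is edge-preserving.
\item $\varphi(\mu)=\nu\cup\{h(\mu)\}$, where $\nu$ is a $(k_2-1)$-multicurve and $h:\mg{k_1}{S_1}\rightarrow\Lk(\nu)$ is edge-preserving.
\item $\varphi(\mu)=N\setminus c(\mu)$, where $N$ is a $(k_1+k_2)$-multicurve and $c$ is a colouring of $\cc(S_1)$ with values in $N$.
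\item $\varphi(\mu)=N\setminus\{c(\mu)\}$, where $N$ is a $(k_2+1)$-multicurve and $c$ is a colouring of $\mg{k_1}{S_1}$ with values in $N$.
\end{enumerate}
If $k_1\geq2$, form {\rm(II)} requires $r_2\geq k_1$ and $r_2>r_1$.
\end{theorintro}

Conversely, each formula defines an edge-preserving map, and all four forms occur. Note that for $3\leq r_1<r_2<k_1$, where the theorem of \cite{ef} does not apply, every embedding still comes from a map on curves. We do not consider non-injective maps defined on the pants graph, and we do not know whether the second case of Corollary \ref{selfmaps} ever occurs.

In \cite{ef} the proof is an induction on $k_1$ in which embeddings of subsurfaces are glued together. Here we read off a map on curves directly from the two kinds of cliques in a multicurve graph. This is a classical way to study Grassmann and Johnson graphs (see \cite{chow,pankov}, and \cite{hlw} for a dichotomy between automorphisms and colourings). Passing from an edge to the intersection of its endpoints is an idea of \cite{margalit}, also used in \cite{ef}. In deficiencies one and two the cliques are too small for this to suffice. There we use Dehn twists of pentagons, the alternating circuits of \cite{margalit,aramayona}, and a parity argument on the six-punctured sphere.

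Section \ref{preliminaries} contains the basic facts and the examples, including those for the last sentence of Theorem \ref{dichotomy}. Section \ref{base} deals with maps defined on a curve graph. We prove Theorem \ref{forms} in Section \ref{curves}, Theorem \ref{dichotomy} and Corollary \ref{selfmaps} in Section \ref{noninjective}, and Theorem \ref{main} in Section \ref{final}.

\section{Preliminaries}\label{preliminaries}
Surfaces are connected, orientable, of finite type and of negative Euler characteristic. The surface $S_{g,n}$ of genus $g$ with $n$ punctures has complexity $\xi=3g-3+n$.

\subsection{Definitions and notation}
A {\it curve} is an isotopy class of simple closed curves which bound neither a disk nor a once-punctured disk. A {\it $k$-multicurve} is a set of $k\geq0$ pairwise disjoint curves, and its {\it deficiency} is $\xi(S)-k$. We write $\mu+x$ for the result of adding a new element to a set, and $\mu-a$ for the result of removing one. As in \cite{ef}, cutting along a curve creates two punctures.

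For $k<\xi(S)$, two vertices of $\mg{k}{S}$ are adjacent if their union is a $(k+1)$-multicurve. Two pants decompositions are adjacent in the pants graph if they share $\xi(S)-1$ curves and the two remaining curves are adjacent in the Farey graph of the complementary subsurface of complexity one. The {\it intersection} and the {\it union} of an edge are those of its endpoints. A map is {\it locally injective} if it is injective on the star of each vertex. Cycles have distinct vertices.

For a multicurve $\rho$, let $C_\rho$ be the subgraph of $\mg{k}{S}$ spanned by the multicurves containing $\rho$. For a $(k+1)$-multicurve $\tau$, let $D_\tau$ be the clique formed by its $k+1$ subsets of size $k$. The {\it link} $\Lk(\rho)$ has as vertices the curves $x\notin\rho$ such that $\rho+x$ is a multicurve, and two of them are adjacent if they are disjoint. Its maximal cliques have as many vertices as the deficiency of $\rho$. If $k<\xi(S)$ and $|\sigma|=k-1$, then $x\mapsto\sigma+x$ identifies $\Lk(\sigma)$ with $C_\sigma$.

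A multicurve is {\it nice} if exactly one component of its complement is not a pair of pants. Cutting repeatedly along nonseparating curves or curves bounding twice-punctured disks gives nice multicurves of every positive deficiency. A nice multicurve of deficiency two is called {\it pentagonal}. Its link is isomorphic to $\cc(S_{0,5})\simeq\cc(S_{1,2})$. The link of any other multicurve of deficiency two is a complete bipartite graph with two infinite parts. Two curves $a,b$ of a pants decomposition $P$ are {\it contiguous} if they border a common pair of pants, that is, if $P-a-b$ is pentagonal. Contiguity makes $P$ into a connected graph.

A {\it pentagon} is a $5$-cycle in $\cc(S_{0,5})$, or in the link of a pentagonal multicurve. We use the following standard facts.
\begin{enumerate}[(P1)]
\item The graph $\cc(S_{0,5})$ has no cycles of length three or four.
\item Every edge lies in a pentagon. Any two pentagons are joined by a sequence of pentagons, each having two consecutive edges in common with the next.
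\item If $uvwzt$ is a pentagon, there are pentagons $uvwz_nt_n$, $n\in\mathbb N$, with the $z_n$ pairwise distinct and the $t_n$ pairwise distinct.
\end{enumerate}
For (P2), recall that the orientation-preserving mapping class group of $S_{0,5}$ is transitive on edges and on pentagons (see \cite{luo}). It is generated by the half twists about the vertices of a pentagon (see \cite{fm}), and each of these fixes two consecutive edges of that pentagon. For (P3), apply powers of the Dehn twist about $v$, which intersects $z$ and $t$.

Every cycle in the Farey graph bounds a polygon tiled by Farey triangles. Hence this graph has no clique with four vertices, two distinct vertices have at most two common neighbours, and each edge lies in finitely many $5$-cycles.

\subsection{Cliques and connectedness}
In this subsection $1\leq k<\xi(S)$ and $r=\xi(S)-k$.

\begin{rmk}\label{product}
The neighbours of a vertex $\mu$ are the multicurves $\mu-a+x$, with $a\in\mu$ and $x\in\Lk(\mu)$. Two distinct neighbours $\mu-a+x$ and $\mu-b+y$ are adjacent exactly when $x=y$, or when $a=b$ and $x,y$ are adjacent in $\Lk(\mu)$. So the neighbours span the Cartesian product of the complete graph on $\mu$ with $\Lk(\mu)$.
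\end{rmk}

It follows that a clique with at least three vertices is of exactly one of two kinds. A {\it lower} clique lies in some $C_\sigma$ with $|\sigma|=k-1$, and has at most $r+1$ vertices. An {\it upper} clique lies in some $D_\tau$. The edges of a lower triangle have the same intersection and three different unions. The edges of an upper triangle have the same union and three different intersections. All triangles in a clique are of the same kind.

\begin{lemma}\label{connected}
Let $\rho$ be a multicurve with $|\rho|\leq k$ and let $\sigma$ be a $(k-1)$-multicurve.
\begin{enumerate}[\rm(a)]
\item $C_\rho$ is connected. In particular $\mg{k}{S}$ is connected.
\item If $r\geq2$, any two edges of $C_\sigma$ are joined by a sequence of edges in which consecutive ones lie in a common triangle of $C_\sigma$.
\item If $r\geq3$, any two triangles of $C_\sigma$ are joined by a sequence of triangles of $C_\sigma$ in which consecutive ones lie in a common clique.
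\end{enumerate}
\end{lemma}
\begin{proof}
Pants graphs are connected \cite{ht}. So any two pants decompositions containing $\rho$ are joined by a sequence of such, in which consecutive ones share $\xi(S)-1\geq k$ curves. The vertices of $C_\rho$ contained in one pants decomposition $P\supseteq\rho$ span a connected graph, and consecutive decompositions give graphs with a common vertex. This proves (a). For $\rho=\sigma$ these graphs are cliques with $r+1$ vertices, consecutive ones share $r$ vertices, and every clique of $C_\sigma$ lies in one of them. This gives (b) and (c).
\end{proof}

\subsection{Short circuits}
An {\it alternating circuit} is a cyclic sequence $P_1,\dots,P_m$ of pants decompositions, $m\geq2$, such that for every $i$ the multicurve $P_i\cap P_{i+1}$ has deficiency one and is different from $P_{i-1}\cap P_i$. Unlike in \cite{margalit,aramayona}, consecutive terms need not be adjacent in the pants graph.

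\begin{lemma}\label{circuit}
If $P_1,\dots,P_m$ is an alternating circuit with $m\leq5$, then $m\geq4$, and there are a multicurve $\rho$ of deficiency two and a cycle $x_1\dots x_m$ in $\Lk(\rho)$ such that $P_i=\rho+x_{i-1}+x_i$ for every $i$.
\end{lemma}
\begin{proof}
Write $P_i=P_{i-1}-y_i+x_i$. The curves $x_i$ and $y_i$ intersect, by maximality. The alternating condition says that $x_i\in P_{i+1}$, so $y_i\notin P_{i+1}$. Thus a curve that enters stays for at least two terms, and a curve that leaves is absent for at least two terms. Hence $m\geq4$, and each curve which lies in some but not all of the $P_i$ lies in two or three of them, which are consecutive.

Suppose that a curve lies in exactly three. Then $m=5$ and the curve is $y_i=x_{i+2}$ for some $i$. As it intersects $x_i$, we have $y_{i+2}=x_i$. Therefore $P_{i+4}=P_{i-1}=P_i-x_i+y_i$ and $P_{i+2}=P_{i+1}-x_i+y_i$ differ by only one curve. But $x_{i+3}$ and $x_{i+4}$ are distinct curves of $P_{i+4}$ which are not in $P_{i+2}$, a contradiction.

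So each $x_i$ lies in $P_i$ and $P_{i+1}$ only, and all the other curves lie in every term. These form $\rho$.
\end{proof}

\begin{rmk}\label{turns}
Call a vertex of a cycle in the pants graph a {\it turn} if the two edges of the cycle at this vertex have different intersections. A cycle without turns lies in one Farey graph $C_\tau$, with $\tau$ of deficiency one. Otherwise its turns form an alternating circuit. By Lemma \ref{circuit}, triangles have no turns. Hence pants graphs have no cliques with four vertices.
\end{rmk}

\subsection{Examples and counterexamples}\label{ex}
Let $k_1<\xi(S_1)$. The graph $\cc(S_1)$ has a colouring $c$ with finitely many values \cite{bbf,ggv}. Sending $\mu$ to the set $c(\mu)$ colours $\mg{k_1}{S_1}$, again with finitely many values. So forms (III) and (IV) occur for suitable $S_2$ and $k_2$, and form (IV) occurs with $r_2=r_1$.

If $S_2$ contains $m$ disjoint one-holed tori, then $\cc(S_2)$ contains a complete $m$-partite graph with infinite parts, in which every countable $m$-colourable graph embeds. So for large $m$ there are embeddings $\mg{k_1}{S_1}\hookrightarrow\cc(S_2)$. They are of form (II), and for $k_1\geq2$ they are not of form (I).

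The next two examples prove the last sentence of Theorem \ref{dichotomy}. Both maps have infinite image and are not injective, so they are not geometric. In both, $\tau=\{\gamma_1,\dots,\gamma_m\}$ is a multicurve of deficiency one on a surface $S_2$, with $m$ large, and $\delta_0,\delta_1,\dots$ are distinct vertices of $\Lk(\tau)$. We use that $\cc(S_1)$ has infinite diameter \cite{mm}.

\medskip
{\bf The case $r_1=1$.} Choose curves $\alpha_1,\alpha_2,\dots$ at pairwise distance at least four in $\cc(S_1)$. Let $B$ be the set of vertices $\mu$ such that $\mu+\alpha_n$ is a pants decomposition for some $n$. The sets $B,C_{\alpha_1},C_{\alpha_2},\dots$ are pairwise disjoint, and every edge leaving $C_{\alpha_n}$ ends in $B$. No two vertices $\mu,\mu'$ of $B$ are adjacent: otherwise they would correspond to the same $n$, and $(\mu\cup\mu')+\alpha_n$ would be a multicurve with $\xi(S_1)+1$ curves. Take a colouring $c$ of $\mg{k_1}{S_1}$ with values in $\tau$, and set
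$$\varphi(\mu)=\begin{cases}\tau&\mbox{if }\mu\in B,\\ \tau-c(\mu)+\delta_n&\mbox{if }\mu\in C_{\alpha_n},\\ \tau-c(\mu)+\delta_0&\mbox{otherwise.}\end{cases}$$
This is an edge-preserving map to $\mg{m}{S_2}$, which has deficiency one.

\medskip
{\bf The case $r_1=2$, $k_1\leq2$.} Each surface of complexity three can be cut along a curve into two pieces of complexity one. So $S_1$, which has complexity three or four, carries a $k_1$-multicurve with bipartite link. By Remark \ref{product}, its neighbours span a bipartite graph. Choose images $\mu_1,\mu_2,\dots$ of it under homeomorphisms, at pairwise distance at least four in $\mg{k_1}{S_1}$. Colour the neighbours of the $\mu_n$ with $\gamma_1$ and $\gamma_2$, and all the remaining vertices with $\gamma_3,\dots,\gamma_m$. Call this colouring $c$, and set
$$\varphi(\mu_n)=\tau-\gamma_1-\gamma_2+\delta_n,\qquad\varphi(\mu)=\tau-c(\mu)\quad\mbox{for all other }\mu .$$
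This is an edge-preserving map to $\mg{m-1}{S_2}$, which has deficiency two.

\section{Maps defined on a curve graph}\label{base}
We first need rigidity of edge-preserving maps between curve graphs, with a possibly disconnected target surface. For connected targets see \cite{hh1,hh2,irmak1,irmak2}. We deduce the version we need from one case of Irmak's theorem \cite[Theorem 1.1]{irmak2}: {\it every edge-preserving self-map of $\cc(S_{0,5})$ is induced by a homeomorphism}.

\begin{prop}\label{curvegraph}
Let $\xi(S_1)\geq2$, and let $\nu$ be a multicurve on $S_2$ of deficiency at most $\xi(S_1)$. If $\psi:\cc(S_1)\rightarrow\Lk(\nu)$ is edge-preserving, then $\nu$ is nice of deficiency $\xi(S_1)$ and $\psi$ is an isomorphism.
\end{prop}
\begin{proof}
Since $\psi$ is injective on cliques, $\nu$ has deficiency $\xi(S_1)$. If $\rho$ is a multicurve on $S_1$ of deficiency $d\geq1$, then $\nu\cup\psi(\rho)$ has deficiency $d$, and $\psi$ restricts to a map $\psi_\rho:\Lk(\rho)\rightarrow\Lk(\nu\cup\psi(\rho))$. We show that each $\psi_\rho$ is an isomorphism.

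If $\rho$ is pentagonal, the target of $\psi_\rho$ cannot be bipartite. So it is a copy of $\cc(S_{0,5})$, and Irmak's theorem applies.

If $d=1$, complete $\rho$ to a pants decomposition $\rho+a$ and take $b\in\rho$ contiguous to $a$. Then $\rho-b$ is pentagonal, and $\psi_\rho$ is the restriction of the isomorphism $\psi_{\rho-b}$ to the neighbours of $b$. So it is a bijection.

If $d=2$ and $\Lk(\rho)$ is bipartite, then by the case $d=1$ the map $\psi_\rho$ sends the neighbours of each vertex bijectively onto the neighbours of its image. The target therefore contains a $4$-cycle, so it is complete bipartite by (P1), and $\psi_\rho$ is an isomorphism.

Let $d\geq3$. By induction, $\psi_\rho$ is an isomorphism on the link of each vertex, so it induces a covering map between the associated flag complexes. These complexes are simply connected. For a nice multicurve this is Harer's theorem that curve complexes are simply connected in complexity at least three \cite{harer}. Otherwise the complex is the join of a connected complex and a nonempty one. Hence $\psi_\rho$ is an isomorphism.

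For $\rho=\emptyset$ we get that $\psi$ is an isomorphism. Since $\cc(S_1)$ has infinite diameter, it is not a join, so $\nu$ is nice.
\end{proof}

The next two lemmas are needed only for Theorem \ref{main}. In their proofs $x'$ denotes the image of a vertex $x$. Note that a locally injective map is injective on each cycle of length at most five.

\begin{lemma}\label{nopants}
There is no locally injective edge-preserving map from $\cc(S_{0,5})$ to a pants graph.
\end{lemma}
\begin{proof}
Suppose that there is one. For a pentagon $uvwzt$, (P3) gives $5$-cycles $u'v'w'z_n't_n'$ with the $z_n'$ pairwise distinct. They cannot all lie in one Farey graph. So, by Remark \ref{turns}, the image of some pentagon has a turn. We may assume that this pentagon is $uvwzt$ and that $v'$ is a turn. Then $v'$ is a turn of each cycle $u'v'w'z_n't_n'$. By Lemma \ref{circuit}, all these cycles lie in $C_\rho$, where $\rho=u'\cap v'\cap w'$ has deficiency two.

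If $\rho$ is pentagonal, then by (P1) and Lemma \ref{circuit} each of the cycles has five turns, and its vertices correspond to the edges of a pentagon in $\Lk(\rho)$. Four vertices of this pentagon are determined by $u',v',w'$, and by (P1) they determine the fifth. So $z_n'$ does not depend on $n$, a contradiction.

Otherwise $C_\rho$ is the Cartesian product of two Farey graphs, and $u'$ and $w'$ differ in both coordinates. A path of length three between them makes one step in one factor and two steps in the other. There are only finitely many such paths, which is again a contradiction.
\end{proof}

\begin{lemma}\label{defone}
Let $L$ be the link of a multicurve of deficiency two, and let $k_2=\xi(S_2)-1$. The image of a locally injective edge-preserving map $L\rightarrow\mg{k_2}{S_2}$ lies in $C_\rho$ for some $(k_2-1)$-multicurve $\rho$.
\end{lemma}
\begin{proof}
We have to show that the images of all edges have the same intersection. Let $u,v,w$ be consecutive vertices of a cycle in $L$. We say that $v$ is {\it straight} in this cycle if $u'\cap v'=v'\cap w'$, and {\it folded} if $u'\cup v'=v'\cup w'$. By local injectivity, given $u$ and $v$, only finitely many choices of $w$ make $v$ folded.

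Consider a cycle of length four or five with at least one unfolded vertex. The unions of the images of its edges are pants decompositions, and they change exactly at the unfolded vertices. At such a vertex $v$, the two decompositions intersect in $v'$. Deleting repetitions, we get an alternating circuit. By Lemma \ref{circuit}, {\it at least four vertices are unfolded, and their images contain a common $(k_2-1)$-multicurve $\rho$}. This has two consequences.
\begin{enumerate}[(a)]
\item If three consecutive vertices are unfolded, the middle one is straight.
\item If $v$ is the only folded vertex of a pentagon $uvwzt$, then $u$ is not straight.
\end{enumerate}
For (b), note that $u'\cap t'=\rho=u'\cap w'$ and $u'\cup w'=u'\cup v'$. So $u'\cap v'=\rho$ would force $v'=w'$.

Suppose that $L$ is complete bipartite. Any path $uvw$ with $u\neq w$ extends to a $4$-cycle $uvwt$ in which $w$ is unfolded. Then all four vertices are unfolded, and $v$ is straight by (a). The lemma follows since $L$ is connected.

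Suppose that $L\simeq\cc(S_{0,5})$, and let $u,v,w$ be consecutive in a pentagon. By (P3), they are also consecutive in a pentagon $\Pi$ in which $u$ and $w$ are unfolded. By (a), $v$ is straight or folded. This holds for every vertex of every pentagon. If $v$ were folded, it would be the only folded vertex of $\Pi$, and by (b) the vertex $u$ would be neither straight nor folded in $\Pi$. So every vertex of every pentagon is straight, and we conclude by (P2).
\end{proof}

\section{From multicurves to curves}\label{curves}
In this section $\varphi:\mg{k_1}{S_1}\rightarrow\mg{k_2}{S_2}$ is edge-preserving, and $\sigma$ always denotes a $(k_1-1)$-multicurve on $S_1$. We say that $\varphi$ is of {\it lower type} if it maps each $C_\sigma$ into $C_{\sigma'}$ for some $(k_2-1)$-multicurve $\sigma'$. We say that it is of {\it upper type} if it maps each $C_\sigma$ into $D_{\tau'}$ for some $(k_2+1)$-multicurve $\tau'$.

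\begin{rmk}\label{triangles}
Let $r_1\geq2$ and $r_2\geq1$. If all lower triangles are sent to lower triangles, then $\varphi$ is of lower type. If they are all sent to upper triangles, then $\varphi$ is of upper type. Indeed, by Lemma \ref{connected}(b) the images of the edges of $C_\sigma$ all have the same intersection in the first case, and the same union in the second.
\end{rmk}

\begin{prop}\label{types}
Let $r_1,r_2\geq1$. If $\varphi$ is of lower type, it has form {\rm(I)} or {\rm(II)}. If $\varphi$ is of upper type and $r_1\geq2$, it has form {\rm(III)} or {\rm(IV)}.
\end{prop}
\begin{proof}
Let $V$ be the set of all curves on $S_2$. Put $F(\mu)=\varphi(\mu)$ for the lower type and $F(\mu)=V\setminus\varphi(\mu)$ for the upper type. In both cases, for each $\sigma$ there is a set $F_-(\sigma)$ such that $F(\mu)\cap F(\mu')=F_-(\sigma)$ for every edge $\mu\mu'$ of $C_\sigma$. Moreover $F(\mu)\setminus F_-(\sigma)$ is a single curve for every $\mu\in C_\sigma$.

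Let $\tau$ be a $(k_1+1)$-multicurve. Since $\varphi(D_\tau)$ is a clique, one of the following holds.
\begin{enumerate}[(a)]
\item There are a set $U_\tau$ and an injection $j_\tau:\tau\rightarrow U_\tau$ such that $F(\tau-a)=U_\tau-j_\tau(a)$ for every $a\in\tau$.
\item $k_1\geq2$, and the pairwise intersections of the sets $F(\tau-a)$ are all equal.
\end{enumerate}
For $a\in\mu\in D_\tau$ we have $F_-(\mu-a)=F(\mu)\cap F(\tau-a)$. In case (a) this set is $F(\mu)-j_\tau(a)$, so it is different for different $a\in\mu$. In case (b) it does not depend on $a$. Thus any one vertex of $D_\tau$ determines which case holds. As $\mg{k_1}{S_1}$ is connected and each edge lies in some $D_\tau$, the same case holds for all $\tau$.

In case (b), the common intersection is also determined by any vertex of $D_\tau$, so it is a set $W$ independent of $\tau$. Hence $F(\mu)=W+h(\mu)$ for a curve $h(\mu)$. This is form (II) with $\nu=W$, or form (IV) with $N=V\setminus W$.

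In case (a), for $a\in\mu$ let $\psi(\mu,a)$ be the curve in $F(\mu)\setminus F_-(\mu-a)$. It equals $j_\tau(a)$ for every $\tau\supseteq\mu$. So it takes the same value at adjacent vertices of $C_{\{a\}}$, and by Lemma \ref{connected}(a) it depends only on $a$. Call it $\psi(a)$. The restriction of $\psi$ to each $\tau$ is the injection $j_\tau$, so distinct disjoint curves have distinct images. For $\mu\in D_\tau$ we have
$$\psi(\mu)\subseteq F(\mu)\qquad\mbox{and}\qquad F(\mu)\setminus\psi(\mu)=U_\tau\setminus\psi(\tau).$$
By connectedness this last set $W$ does not depend on $\tau$. So $F(\mu)=W\cup\psi(\mu)$, and $\psi$ takes no value in $W$.

For the lower type, each $U_\tau=W\cup\psi(\tau)$ is the union of an edge, hence a multicurve, and we get form (I) with $\nu=W$. For the upper type, $\varphi(\mu)=N\setminus\psi(\mu)$, where $N=V\setminus W$ has $k_1+k_2$ elements. It remains to see that any two curves $x,y\in N$ are disjoint. A pants decomposition of $S_1$ has at least $k_1+2$ curves and $\psi$ is injective on it. So it contains a vertex $\mu$ with $x,y\notin\psi(\mu)$, and then $x,y\in\varphi(\mu)$. This gives form (III).
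\end{proof}

\begin{lemma}\label{notII}
If $k_1\geq2$, $r_1\geq1$ and $\varphi$ has form {\rm(II)}, then $r_2\geq k_1$ and $r_2>r_1$.
\end{lemma}
\begin{proof}
The cliques $D_\tau$ have $k_1+1$ vertices, and the cliques of $\Lk(\nu)$ have at most $r_2+1$. So $r_2\geq k_1$. Suppose that $r_2\leq r_1$, so that $r_1\geq2$. Take a nice $k_1$-multicurve $\mu$ and write $\Lk(\mu)=\cc(Y)$, where $\xi(Y)=r_1$. For $a\in\mu$, the formula $h_a(x)=h(\mu-a+x)$ defines an edge-preserving map
$$h_a:\cc(Y)\rightarrow\Lk(\nu+h(\mu)).$$
The multicurve $\nu+h(\mu)$ has deficiency $r_2$, so $h_a$ is an isomorphism by Proposition \ref{curvegraph}. For distinct $a,b\in\mu$, the curves $h_a(x)$ and $h_b(x)$ are adjacent. So the automorphism $g=h_a^{-1}\circ h_b$ of $\cc(Y)$ sends every vertex to an adjacent one.

Choose a curve $y$ such that $Y\setminus y$ has only one component $Z$ of positive complexity. Then $g(y)$ lies in $Z$. There are infinitely many curves $x$ in $Z$ which fill $Z$ together with $g(y)$. For each of them, $y$ is the only common neighbour of $x$ and $g(y)$ in $\cc(Y)$. But $g(x)$ is such a common neighbour. So $g(x)=y$ for infinitely many $x$, a contradiction.
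\end{proof}

\begin{cor}\label{lowergeometric}
If $1\leq r_2\leq r_1$ and $\varphi$ is of lower type, then $\varphi$ is geometric.
\end{cor}
\begin{proof}
Forms (I) and (II) coincide for $k_1=1$. So $\varphi$ has form (I), by Proposition \ref{types} and Lemma \ref{notII}. The multicurve $\nu$ has deficiency $k_1+r_2\leq\xi(S_1)$, and Proposition \ref{curvegraph} applies.
\end{proof}

\begin{lemma}\label{defthree}
If $r_1\geq3$, then $r_2\geq1$ and $\varphi$ is of lower or of upper type.
\end{lemma}
\begin{proof}
The domain has cliques with four vertices, so $r_2\geq1$ by Remark \ref{turns}. By Lemma \ref{connected}(c), the images of the triangles of one $C_\sigma$ are all of the same kind. By Remark \ref{triangles} it is enough to show that this kind does not depend on $\sigma$. We may assume that $k_1\geq2$. Since $\mg{k_1-1}{S_1}$ is connected, we only need to compare $\mu-a$ and $\mu-b$, for a $k_1$-multicurve $\mu$ and distinct $a,b\in\mu$.

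Let $x_1x_2x_3$ be a triangle in $\Lk(\mu)$. Suppose that the triangle with vertices $\mu-a+x_i$ has a lower image and the one with vertices $\mu-b+x_i$ has an upper image. By Remark \ref{product} we can write
$$\varphi(\mu-a+x_i)=\varphi(\mu)-p+y_i,\qquad\varphi(\mu-b+x_i)=\varphi(\mu)-p_i+y,$$
with the $y_i$ pairwise distinct and the $p_i$ pairwise distinct. For each $i$ these two vertices are adjacent, so $p_i=p$ or $y_i=y$. Each of these equalities holds for at most one of the three indices, a contradiction.
\end{proof}

Theorem \ref{forms} follows from Lemma \ref{defthree}, Proposition \ref{types} and Lemma \ref{notII}.

\section{Proof of Theorem \ref{dichotomy}}\label{noninjective}
What is missing is the analogue of Lemma \ref{defthree} in deficiency two.

\begin{prop}\label{deftwo}
If $r_1=2$, $k_1\geq3$ and $r_2\leq2$, then $r_2\geq1$ and every edge-preserving map $\varphi$ is of lower or of upper type.
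\end{prop}

Assuming this, we prove the theorem and its corollary.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
By Lemma \ref{defthree} and Proposition \ref{deftwo}, $r_2\geq1$ and $\varphi$ is of lower or of upper type. In the first case it is geometric by Corollary \ref{lowergeometric}. In the second it has form (III) or (IV) by Proposition \ref{types}, so all the $\varphi(\mu)$ lie in $N$. Moreover, each $C_\sigma$ is mapped to a clique with $k_2+1$ vertices. If $\sigma$ is contained in a pentagonal multicurve, then $C_\sigma$ contains the join of a pentagon and a clique with $r_1-1$ vertices, which needs $r_1+2$ colours. So $k_2>r_1$. The last sentence of the theorem was proved in Section \ref{ex}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{selfmaps}]
Let $r=\xi(S)-k$. The surface is not exceptional, so geometric self-maps are induced by homeomorphisms. By the previous proof, any other self-map has form (III) or (IV), and $k>r$. Form (III) needs a multicurve with $2k$ curves, that is $k\leq r$. So the map has form (IV), and it gives a colouring of $\mg{k}{S}$ with $k+1$ colours, all of which appear on each $D_\tau$. The vertices contained in a fixed $(k+2)$-multicurve span the line graph of a complete graph with $k+2$ vertices. For odd $k$ this line graph needs $k+2$ colours.
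\end{proof}

We turn to Proposition \ref{deftwo}. Let $\tau$ be a multicurve of deficiency one on $S_1$. The clique $D_\tau$ has at least four vertices, so $r_2\geq1$. Lower cliques in the target have at most three vertices. Hence $\varphi(D_\tau)\subseteq D_{\Phi(\tau)}$ for a unique $(k_2+1)$-multicurve $\Phi(\tau)$.

The lower triangles of the domain are those with vertices $P-a-b$, $P-a-c$, $P-b-c$, for a pants decomposition $P$ and distinct $a,b,c\in P$. The edges of the image of this triangle have unions $\Phi(P-a)$, $\Phi(P-b)$, $\Phi(P-c)$. These are all equal if the image is upper, and pairwise distinct if it is lower. So the function $a\mapsto\Phi(P-a)$ on $P$ is either constant or injective. Define the {\it weight} $\eps(P)$ to be $0$ in the first case and $1$ in the second. By Remark \ref{triangles}, {\it it is enough to prove that $\eps$ is constant}.

In a lower triangle, any two edges together involve all three vertices. So if $\eps(P)=1$, the set
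$$\widehat P=\Phi(P-a)\cup\Phi(P-b)$$
does not depend on the choice of distinct $a,b\in P$.

Let $\mu$ be a $k_1$-multicurve. Give each edge $xy$ of $\Lk(\mu)$ the weight $\eps(\mu+x+y)$, and let the weight of a cycle be the sum of the weights of its edges. Define $g_\mu:\Lk(\mu)\rightarrow\Lk(\varphi(\mu))$ on vertices by $\Phi(\mu+x)=\varphi(\mu)+g_\mu(x)$.

\begin{lemma}\label{weights}
The map $g_\mu$ sends edges of weight $1$ to edges and collapses edges of weight $0$. A $4$-cycle in $\Lk(\mu)$ has weight $0$, $2$ or $4$, and a pentagon has weight $0$, $2$ or $5$.
\end{lemma}
\begin{proof}
Fix $a\in\mu$ and write $\varphi(\mu-a+x)=\varphi(\mu)-p(x)+g_\mu(x)$. Let $xy$ be an edge. By definition it has weight $0$ exactly when $g_\mu(x)=g_\mu(y)$, and then $p(x)\neq p(y)$. If it has weight $1$, then by Remark \ref{product} the curves $g_\mu(x)$ and $g_\mu(y)$ are adjacent and $p(x)=p(y)$. Along a cycle, $p$ cannot change exactly once, so the number of edges of weight $0$ is not one. The graph $\Lk(\varphi(\mu))$ has no triangles, so the number of edges of weight $1$ is neither one nor three.
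\end{proof}

Call a pentagonal multicurve {\it full} if its link contains a pentagon of weight $5$.

\begin{lemma}\label{full}
If there is a full multicurve, every pants decomposition has weight $1$.
\end{lemma}
\begin{proof}
Let $\mu$ be full. Since $\Lk(\varphi(\mu))$ has no triangles, $g_\mu$ is injective on each pentagon of weight $5$. If another pentagon shares two consecutive edges $uv$ and $vw$ with such a pentagon, then $g_\mu(u)\neq g_\mu(w)$. So it has a third edge of weight $1$, and its weight is $5$. By (P2), all edges of $\Lk(\mu)$ have weight $1$. Thus $g_\mu$ is edge-preserving, and it is injective by Proposition \ref{curvegraph}.

Let $P=\mu+a+b$ be a pants decomposition and let $c\in\mu$ be contiguous to $b$ in $P$. We claim that $\eta=P-b-c$ is full. Take a pentagon in $\Lk(\eta)$ with consecutive vertices $b,c,b'$, and let $Q=P-b+b'$. Both $P$ and $Q$ contain $\mu$, so the edges $bc$ and $cb'$ have weight $1$. If $\eta$ is not full, the other three edges have weight $0$. Then $g_\eta(b)=g_\eta(b')$, that is, $\Phi(P-c)=\Phi(Q-c)$. As $P-b=Q-b'$, we get $\widehat P=\widehat Q$. But
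$$\widehat P=\varphi(\mu)+g_\mu(a)+g_\mu(b)\qquad\mbox{and}\qquad\widehat Q=\varphi(\mu)+g_\mu(a)+g_\mu(b'),$$
which contradicts the injectivity of $g_\mu$. This proves the claim.

Contiguity makes $P$ connected. So, once $P$ contains one full multicurve, $P-x-y$ is full for all contiguous $x,y\in P$. Then each $P-x$ contains a full multicurve, and so does every neighbour of $P$ in the pants graph. As the pants graph is connected, every pants decomposition contains a full multicurve, and hence has weight $1$.
\end{proof}

From now on we assume that there is no full multicurve. So all $4$-cycles in links have even weight, and all pentagons have weight $0$ or $2$. We show that $\eps$ vanishes.

Let $\rho$ be a multicurve of deficiency three such that one component $Z$ of $S_1\setminus\rho$ is a six-punctured sphere. We give a pants decomposition of $Z$ the weight of its union with $\rho$. Such a decomposition is of one of two types. A {\it tripod} consists of three curves, each surrounding two punctures. A {\it chain} $(a,\alpha,b)$ consists of a curve $\alpha$ with three punctures on each side, and one curve on each side of $\alpha$.

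\begin{lemma}\label{sixholed}
Tripods have weight $0$, and the weight of a chain $(a,\alpha,b)$ in $Z$ depends only on $\alpha$.
\end{lemma}
\begin{proof}
Choose a circle through the punctures of $Z$ and number them cyclically modulo $6$. Let $a_j$ be the curve surrounding the arc of the circle from $j$ to $j+1$, and let $\alpha_j=\alpha_{j+3}$ be the one surrounding the arc from $j$ to $j+2$. Let $t_j$ be the weight of the tripod $\{a_j,a_{j+2},a_{j+4}\}$, which depends only on the parity of $j$. Let $f_j$, $z_j$ and $z_j'$ be the weights of the chains
$$(a_{j+1},\alpha_j,a_{j+3}),\qquad(a_j,\alpha_j,a_{j+3})\qquad\mbox{and}\qquad(a_{j+1},\alpha_j,a_{j+4})$$
respectively. Note that $z_j$ and $z_j'$ depend only on $j$ modulo $3$. Congruences below are modulo $2$.

The $4$-cycle $a_j\,a_{j+3}\,a_{j+1}\,a_{j+4}$ in $\Lk(\rho+\alpha_j)$ gives
$$f_j+f_{j+3}\equiv z_j+z_j'=:s_j .$$
The pentagon $a_{j+2}\,a_{j+4}\,\alpha_j\,a_{j+3}\,\alpha_{j-1}$ in $\Lk(\rho+a_j)$ gives
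\begin{equation}\label{pent}
t_j+f_{j+3}+z_j+z_{j-1}'+f_{j-1}\in\{0,2\}.
\end{equation}
Adding \eqref{pent} for $j$ and $j+3$, we get $t_0+t_1\equiv s_j+s_{j-1}$. Summing this over $j=0,1,2$ gives $t_0=t_1$, and so all the $s_j$ are congruent. Adding \eqref{pent} for $j=0,2,4$ now gives $t_0\equiv s_0$.

Suppose that $t_0=1$. Then $f_j+f_{j+3}=1$ for every $j$, so three of the six $f_j$ equal $1$. Two of these have indices of the same parity, so they occur together in one of the sums \eqref{pent}. That sum is then at least $3$, a contradiction. Hence $t_j=0$ and $z_j=z_j'$ for all $j$.

Every tripod arises from some circle, so tripods have weight $0$. The curves $a_j,a_{j+1}$ are adjacent in the Farey graph of one side of $\alpha_j$, and $a_{j+3},a_{j+4}$ are adjacent in that of the other side. The homeomorphisms of $Z$ supported on one side act transitively on the oriented edges of its Farey graph. Varying the circle, we find that $(a,\alpha,b)$ and $(a',\alpha,b')$ have the same weight whenever $aa'$ and $bb'$ are Farey edges. The Farey graph is connected and contains triangles, so any two of its vertices are joined by walks of every sufficiently large length. Walking on both sides at once gives the second statement.
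\end{proof}

\begin{proof}[End of the proof of Proposition \ref{deftwo}]
Suppose that $\eps(P)=1$. Since $\xi(S_1)\geq5$, the complement of $P$ consists of at least four pairs of pants. So the dual graph of $P$ contains a tree with three edges. The three corresponding curves form a pants decomposition of a six-punctured sphere $Z$, which is a component of the complement of the remaining curves $\rho$. By Lemma \ref{sixholed} they form a chain $(a,\alpha,b)$, and we may change $a$ and $b$ without changing the weight. Denote the pairs of pants in $Z$ by $Y_1,Y_2,Y_3,Y_4$, so that $a$ joins $Y_1$ to $Y_2$, $\alpha$ joins $Y_2$ to $Y_3$, and $b$ joins $Y_3$ to $Y_4$.

As $\rho$ is not empty, some curve $e\in\rho$ has a side which is a puncture of $Z$. By symmetry we may assume that this puncture lies in $Y_1$ or $Y_2$, and after changing $a$ that it lies in $Y_2$. If the other side of $e$ lies in $Y_3$, we change $b$ so that it lies in $Y_4$. Now $e$ joins $Y_2$ to a pair of pants $Y$ different from $Y_2$ and $Y_3$.

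If $Y\neq Y_1$, the curves $a,\alpha,e$ join $Y_2$ to three other distinct pairs of pants. They form a tripod in a six-punctured sphere, so $\eps(P)=0$ by Lemma \ref{sixholed}, a contradiction.

If $Y=Y_1$, then $(e,\alpha,b)$ is also a chain in a six-punctured sphere. By Lemma \ref{sixholed}, every pants decomposition containing $P-a$ or $P-e$ has weight $1$. The multicurve $P-a-e$ is pentagonal, and a pentagon through the edge $ae$ of its link has at least three edges of weight $1$. This is again a contradiction.

So $\eps$ vanishes if there is no full multicurve. Together with Lemma \ref{full}, this shows that $\eps$ is always constant.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}
Let $\varphi$ be locally injective and edge-preserving, with $r_2\leq r_1$. If $r_1=0$, both graphs are pants graphs. Aramayona's theorem \cite{aramayona} states that for $\xi(S_1)\geq2$ a locally injective simplicial map between pants graphs is induced by a $\pi_1$-injective embedding and a multicurve. So $\varphi$ is geometric.

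Let $r_1\geq1$. Choose a $(k_1-1)$-multicurve $\sigma$ contained in a pentagonal multicurve. Then $C_\sigma$ contains a copy of $\cc(S_{0,5})$, so $r_2\geq1$ by Lemma \ref{nopants}. By Corollary \ref{lowergeometric}, it is enough to show that $\varphi$ is of lower type.

\medskip
{\bf Case $r_1=1$.} Here $r_2=1$, and each $C_\sigma$ is isomorphic to the link of a multicurve of deficiency two. So $\varphi$ is of lower type by Lemma \ref{defone}.

\medskip
{\bf Case $r_1=2$.} By Remark \ref{triangles} we need to show that every lower triangle has a lower image. Write the vertices of the triangle as $\mu$, $\mu-a+u$ and $\mu-a+v$, where $uv$ is an edge of $\Lk(\mu)$. For $x\in\Lk(\mu)$ put
$$\varphi(\mu-a+x)=\varphi(\mu)-p(x)+g(x).$$
The map $x\mapsto(p(x),g(x))$ is an injective edge-preserving map from $\Lk(\mu)$ to the Cartesian product of Remark \ref{product}. In particular $g$ is finite-to-one. Suppose that the image of the triangle is upper, so that $g(u)=g(v)$ and $p(u)\neq p(v)$.

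There are an infinite set $A$ of neighbours of $u$ and an infinite set $B$ of neighbours of $v$ such that any $t\in A$ and $w\in B$ are at distance at most two in $\Lk(\mu)$. This is clear if the link is complete bipartite. Otherwise identify it with $\cc(S_{0,5})$, and apply to a pentagon through $uv$ all products of powers of the Dehn twists about $u$ and $v$. The twist about $u$ fixes the neighbours of $u$ and moves the other neighbour of $v$ in the pentagon along an infinite orbit, and symmetrically. The two orbits are the required sets.

Choose $t\in A$ and $w\in B$ such that $g(t)$, $g(w)$ and $g(u)$ are pairwise distinct. Then $p(t)=p(u)\neq p(v)=p(w)$. Moreover $g(t)$ and $g(w)$ are distinct neighbours of $g(u)$ in $\Lk(\varphi(\mu))$. This link has no triangles because $r_2\leq2$, so they are not adjacent. Hence $(p(t),g(t))$ and $(p(w),g(w))$ are at distance at least three in the product, a contradiction.

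\medskip
{\bf Case $r_1\geq3$.} By Lemma \ref{defthree}, $\varphi$ is of lower or of upper type. A map of upper type sends each $C_\sigma$ to a finite set, and the vertices of $C_\sigma$ have infinite valence. As $\varphi$ is locally injective, it is of lower type.

\medskip
In all cases $\varphi$ is geometric. If $S_1$ is not exceptional, the isomorphism $\psi$ is induced by a homeomorphism $S_1\rightarrow\Sigma$ by \cite[Theorem 1]{shackleton}, and its composition with the inclusion of $\Sigma$ in $S_2$ is the embedding $f$. \qed

\begin{thebibliography}{99}

\bibitem{aramayona}
J.~Aramayona, \emph{Simplicial embeddings between pants graphs}, Geom. Dedicata \textbf{144} (2010), 115--128.

\bibitem{bbf}
M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

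\bibitem{chow}
W.-L.~Chow, \emph{On the geometry of algebraic homogeneous spaces}, Ann. of Math. \textbf{50} (1949), 32--67.

\bibitem{ef}
V.~Erlandsson and F.~Fanoni, \emph{Simplicial embeddings between multicurve graphs}, arXiv:1510.07700.

\bibitem{fm}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{ggv}
J.~Gaster, J.~E.~Greene and N.~G.~Vlamis, \emph{Coloring curves on surfaces}, arXiv:1608.01589.

\bibitem{harer}
J.~L.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

\bibitem{ht}
A.~Hatcher and W.~Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology \textbf{19} (1980), 221--237.

\bibitem{hh1}
J.~Hern\'andez Hern\'andez, \emph{Edge-preserving maps of curve graphs}, arXiv:1611.08328.

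\bibitem{hh2}
J.~Hern\'andez Hern\'andez, \emph{Graph morphisms and exhaustion of curve graphs of low-genus surfaces}, arXiv:2307.15161.

\bibitem{hlw}
L.-P.~Huang, B.~Lv and K.~Wang, \emph{The endomorphism of Grassmann graphs}, arXiv:1404.7578.

\bibitem{irmak1}
E.~Irmak, \emph{Edge preserving maps of the nonseparating curve graphs, curve graphs and rectangle preserving maps of the Hatcher--Thurston graphs}, arXiv:1708.05290.

\bibitem{irmak2}
E.~Irmak, \emph{Edge preserving maps of the curve graphs in low genus}, Topology Proc. \textbf{54} (2019); arXiv:1803.08806.

\bibitem{ivanov}
N.~V.~Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no.~14, 651--666.

\bibitem{korkmaz}
M.~Korkmaz, \emph{Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. \textbf{95} (1999), 85--111.

\bibitem{kks}
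E.~Kuno, R.~Kuramochi and K.~Sakai, \emph{Large-scale geometry of graphs interpolating between curve graphs and pants graphs}, arXiv:2601.02839.

\bibitem{luo}
F.~Luo, \emph{Automorphisms of the complex of curves}, Topology \textbf{39} (2000), 283--298.

\bibitem{margalit}
D.~Margalit, \emph{Automorphisms of the pants complex}, Duke Math. J. \textbf{121} (2004), 457--479.

\bibitem{mm}
H.~A.~Masur and Y.~N.~Minsky, \emph{Geometry of the complex of curves. I. Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{pankov}
M.~Pankov, \emph{Isometric embeddings of Johnson graphs in Grassmann graphs}, arXiv:1003.3329.

\bibitem{pw}
H.~Parlier and A.~Weber, \emph{Geometric simplicial embeddings of arc-type graphs}, arXiv:1902.11279.

\bibitem{shackleton}
K.~J.~Shackleton, \emph{Combinatorial rigidity in curve complexes and mapping class groups}, Pacific J. Math. \textbf{230} (2007), 217--232.

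\end{thebibliography}
\end{document}
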